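\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\BB}{B}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title[Zero-cycles and the Lefschetz theorem for Chow groups]
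{Zero-cycles and the Lefschetz theorem for Chow groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nori conjectured that $\CH^p(X)_\Q\to\CH^p(Y)_\Q$ is an isomorphism for
$p<\dim Y$, when $Y$ is a very general hypersurface section of $X$ of large
degree. We deduce this, in every codimension and for arbitrarily singular $X$,
from the generalized Bloch conjecture on zero-cycles and the Lefschetz standard
conjecture. We also show that Bloch's conjecture for surfaces alone implies the
Griffiths-Harris conjecture that $\CH^2(Y)_\Q=\Q$ for a very general threefold
$Y\subset\P^4$ of degree at least $6$. Both results rest on an unconditional
Lefschetz theorem for holomorphic forms.
\end{abstract}
\maketitle

Throughout, fields have characteristic $0$, and Chow groups are taken with
rational coefficients.

By the theorems of Grothendieck-Lefschetz and Noether-Lefschetz, the divisor
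classes on a very general hypersurface section of large degree, and of dimension
at least $2$, are those of the ambient variety. Ravindra and Srinivas
\cite{RS1,RS2} extended this to Weil divisors on normal varieties (see also
\cite{Ji}). Nori conjectured (\cite{N}, 7.2.5) that, for a smooth ambient
variety, the same holds for cycles of any codimension less than the dimension of
the section. This is open already for curves on threefolds in $\P^4$, where it is
one of the conjectures of Griffiths and Harris \cite{GH}.

The aim of this paper is to reduce Nori's conjecture, and its extension to
singular varieties, to the conjecture that zero-cycles are governed by
holomorphic forms.

We use the latter in the following form. For a smooth, geometrically connected
projective variety $S$ and a projective scheme $\Sigma$ over a field $E$, put
\[C(S,\Sigma)=\CH_0(\Sigma_{E(S)}).\]
For $E=\C$, this is the space of those maps $\CH_0(S)\to\CH_0(\Sigma)$ which are
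induced by correspondences (see \cite{BS}). Any morphism $\rho:S'\to S$ of such
varieties gives a map $\rho^*:C(S,\Sigma)\to C(S',\Sigma)$ (see \S4.1).

\begin{defn}
The condition $\BB(p)$ is the following. If a morphism $\rho:S'\to S$ of smooth
connected complex projective varieties induces isomorphisms
$H^0(S,\Omega^i_S)\to H^0(S',\Omega^i_{S'})$ for all $i\le p$, then
$\rho^*:C(S,\Sigma)\to C(S',\Sigma)$ is bijective for every smooth projective
$\Sigma$ of dimension $\le p$.
\end{defn}

The conditions $\BB(0)$ and $\BB(1)$ are true, the second being the universal
property of the Albanese variety. For $p\ge2$ the condition is open; it follows
from the generalized Bloch conjecture for zero-cycles together with the Lefschetz
standard conjecture, as we recall in the appendix.

Let $X$ be a projective scheme of pure dimension over a field $k$, with a finite
morphism to $\P^N$. No assumption is made on its singularities, and we write
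$\CH^p(X)=\CH_{\dim X-p}(X)$. Let $P_d$ be the projective space of forms of
degree $d$ on $\P^N$, let $K=k(P_d)$, and let $Y\subset X_K$ be the generic
hypersurface section of degree $d$. Restriction to $Y$ means the refined Gysin
map of \cite{F}.

\begin{thm}\label{main}
Assume $\BB(p)$. If $p<\dim Y$ and $d\ge\bigl(2(p+2)N\bigr)^{p+1}$, then for
every extension field $F$ of $K$ the restriction map
\[\CH^p(X_F)\to\CH^p(Y_F)\]
is an isomorphism, and $\CH^{p+1}(X)\to\CH^{p+1}(Y_F)$ is injective.
\end{thm}

Taking $k$ countable and $F=\C$, we get the isomorphism for a very general
section of a complex variety. For $p=1$ the theorem is unconditional. Its second
assertion then extends to singular varieties a theorem of Joshi \cite{Jo} on
codimension $2$ cycles on smooth threefolds. For $p\ge2$ the theorem is an
implication between conjectures; we do not prove Nori's conjecture outright.

When $2p<\dim Y$, the isomorphism is known to follow from the Bloch-Beilinson
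conjectures and the weak Lefschetz theorem (see \cite{Ja,Sh}). The real content
of Theorem~\ref{main} lies in the range $p<\dim Y<2p$. There the same formalism
only expresses the cokernel as a group $\mathrm{Ext}^{2p-\dim Y}$ of mixed
motives, with values in the vanishing cohomology of $Y$. Nori's connectivity
theorem controls the Hodge-theoretic invariants of its elements \cite{N,GM}. To
pass from these invariants to the cycles one usually appeals to further
conjectures, such as the injectivity of Abel-Jacobi maps over number fields.
Theorem~\ref{main} shows that no such injectivity is needed. Unconditional
results in codimension $\ge2$ are known for complete intersections of small
degree \cite{P} and for torsion cycles \cite{PR}.

The idea of the proof is simplest when $\dim Y=p+1$. A cycle on $Y_F$ is a family
of cycles $w_s$ on sections $Y_s$, where $s$ runs over a variety $S$ dominating
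$P_d$, about which nothing is known. Fix a general section $B$ of $Y_s$ of small
degree, and let $S'\subset S$ be the locus where $Y_s$ contains $B$. Then
$s\mapsto w_s|_B$ is a family of zero-cycles on the fixed variety $B$,
parametrized by $S'$. We prove that $S'$ has the same holomorphic forms of low
degree as $S$ (Theorem~\ref{forms}). By $\BB(p)$ the family extends to $S$, and
as $B$ is generic it then spreads out to $X\times S$. Nori's connectivity theorem
is not used. In \S5 we apply the method to threefolds in $\P^4$, where only
Bloch's original conjecture for surfaces is needed, and where we obtain the
conjectured bound $d\ge6$.

\section{A Lefschetz theorem for holomorphic forms}

In \S\S1--3 the ground field is $\C$. Fix $N\ge2$ and $d>e\ge1$, and let
$R=\bigoplus R_j$ be the homogeneous coordinate ring of $\P^N$. On $Q=P_e$,
multiplication by the universal form defines an exact sequence of vector bundles
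\[0\to R_{d-e}\tensor\Oh_Q(-1)\to R_d\tensor\Oh_Q\to\cN_Q\to0.\]
Let $G\to Q$ be the bundle of lines in $\cN_Q$. A point of $G$ is a pair
$g=(z,f\bmod z)$, and it determines a complete intersection
$B_g=\{z=f=0\}\subset\P^N$.

Let $S$ be a smooth connected projective variety with a morphism $\pi:S\to P_d$.
The rule $(s,z)\mapsto(z,\pi(s)\bmod z)$ defines a map from $S\times Q$ to $G$, on
the open set where $z$ does not divide $\pi(s)$. By blowing up outside this open
set we get a smooth projective variety $\cS$ and a morphism
\[\phi:\cS\to G.\]
Its fibre $S_g$ over a point $g$ comes with a morphism to $S$.

\begin{thm}\label{forms}
Let $b\ge0$. Suppose that either
\begin{enumerate}
\item[(i)] $\pi(S)$ has codimension $\le1$ in $P_d$, and $d\ge2(b+2)Ne$; or
\item[(ii)] $\pi$ is surjective, $e=1$, and $d>bN$.
\end{enumerate}
Then $\phi$ is surjective, and for general $g\in G$ the fibre $S_g$ is connected
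and the map
\[H^0(S,\Omega^b_S)\to H^0(S_g,\Omega^b_{S_g})\]
is an isomorphism.
\end{thm}

The point is that the bounds do not depend on $S$. Birationally, $S_g$ is cut out
on $S$ by a linear subspace of $P_d$, but this subspace is very special, and the
usual Lefschetz theorems do not apply.

\begin{remark}
The bound in (ii) is sharp for $N=3$, $b=1$. Let $S$ be the rational variety of
pairs consisting of a cubic surface and a line on it. Intersecting the line with
the plane $z=0$ maps $S_g$ onto the elliptic curve $B_g$, so $S_g$ carries a
non-zero $1$-form.
\end{remark}

To prove the theorem, we extend a form on $S_g$ with few poles, and then restrict
the extension to a rational curve on which it has negative degree.

\section{Some lemmas on extension of forms and on rational curves}

We need Koll\'ar's injectivity theorem (\cite{Ko}, Theorem~2.2).

\begin{thm}\label{kollar}
Let $L$ be a semiample line bundle on a smooth connected projective variety $V$,
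and let $i,j\ge1$. Then multiplication by any non-zero section of $L^j$ is
injective as a map $H^q(V,\omega_V\tensor L^i)\to H^q(V,\omega_V\tensor L^{i+j})$,
for all $q$.
\end{thm}

The next lemma is an analogue, for Hodge bundles, of Lazarsfeld's theorem
\cite{La} on the positivity of the bundle attached to a branched covering of
projective space. Let $W=\P^1\times\P^n$ with $n\ge1$, and let
\[\{w\}=W_0\subset W_1\subset\cdots\subset W_n=\{0\}\times\P^n\]
be a flag of linear subspaces. Let $V$ be smooth, projective and of pure
dimension, and let $\psi:V\to W$ be a morphism transverse to each $W_i$. Let
$U\ni w$ be a Zariski open set over which $\psi$ is smooth, with $\psi^{-1}(U)$
dense in $V$. Over $U$, we regard $\psi^*\omega_W\tensor\Omega^b_{V/W}$ as a
subbundle of $\Omega_V^{n+1+b}$.

\begin{lemma}\label{extend}
Let $\bbH\subset R^b\psi_*\R|_U$ be a sub-variation of Hodge structure with no
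non-zero flat section over $W_1\cap U$, and let $\cH$ be its bundle of
$(b,0)$-forms. Then for each $\eta\in\cH_w$ there is a section
\[\Theta\in H^0\bigl(V,\Omega_V^{n+1+b}\tensor\psi^*\Oh(2,n)\bigr)\]
which, over a neighbourhood of $w$, is a section of $\omega_W(2,n)\tensor\cH$
whose value at $w$ is $\eta$ times a generator of $\omega_W(2,n)$.
\end{lemma}

\begin{proof}
We may assume that the relative dimension $\nu$ of $\psi$ is at least $b$. Let
$V'\subset V$ be the intersection of $\nu-b$ general members of a very ample
linear system. Then $V'$ and the inverse images $V'_i\subset V'$ of the $W_i$ are
smooth, with $\dim V'_i=b+i$. Shrink $U$ so that $\psi':V'\to W$ is smooth over
it. By the weak Lefschetz theorem, $\bbH$ is a sub-variation of the polarized
variation $R^b\psi'_*\R|_U$, which therefore splits as $\bbH\oplus\bbH^\perp$.

We first extend $\eta|_{V'_0}$ to $V'$. For $1\le i\le n$ we have the adjunction
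sequences
\[0\to\omega_{V'_i}(i-1)\to\omega_{V'_i}(i)\to\omega_{V'_{i-1}}(i-1)\to0,\]
and we also have
\[0\to\omega_{V'}(1,n)\to\omega_{V'}(2,n)\to\omega_{V'_n}(n)\to0.\]
For $i=1$, the coboundary $H^0(\omega_{V'_0})\to H^1(\omega_{V'_1})$ is Serre dual
to the restriction $H^b(\Oh_{V'_1})\to H^b(\Oh_{V'_0})$. So it kills $\eta$ if
$\int_{V'_0}\eta\wedge\overline\theta=0$ for all holomorphic $b$-forms $\theta$ on
$V'_1$. This holds because $\theta$ gives a flat section over $W_1\cap U$, which
by hypothesis lies in $\bbH^\perp\tensor\C$. For $i\ge2$ the coboundary is zero
by Theorem~\ref{kollar}, applied on each component. The same is true for the last
sequence, with $L=\Oh(1,n)$, since the equation of $V'_n$ divides a section of $L$
which is non-zero on each component. Thus $\eta$ extends to
$\Theta'\in H^0(V',\omega_{V'}(2,n))$.

Over $U$, regard $\Theta'$ as a section of $\omega_W(2,n)$ tensored with the
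bundle of holomorphic $b$-forms on the fibres of $\psi'$. Fix a smooth metric on
$\Oh(2,n)$. As $V'$ is compact, this section is square integrable for the Hodge
metric. Let $\Theta$ be its projection to $\omega_W(2,n)\tensor\cH$. The
projection is holomorphic and orthogonal, so $\Theta$ is holomorphic and square
integrable, and it has the required value at $w$.

Now view $\Theta$ as a twisted form on $\psi^{-1}(U)$. Let $\kappa$ be a K\"ahler
form on $V$ in the class of our very ample system. Up to a constant, the square
of the $L^2$ norm of this form is
$\int\Theta\wedge\overline\Theta\wedge\kappa^{\nu-b}$. For a holomorphic $b$-form
$\xi$ on a fibre $\psi^{-1}(u)$, the integral of
$\xi\wedge\overline\xi\wedge\kappa^{\nu-b}$ over that fibre equals the integral of
$\xi\wedge\overline\xi$ over $\psi'^{-1}(u)$. Hence the norm is finite, by
Fubini's theorem. A square integrable holomorphic section of a vector bundle
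extends across a nowhere dense analytic subset, so $\Theta$ extends to $V$.
\end{proof}

For a vector bundle $\cE$ on $\P^1$, we write $\cE\ge m$ if all its line bundle
summands have degree $\ge m$. This property passes to quotient bundles, and to
bundles containing $\cE$ as a subsheaf of full rank.

Let $z_0,\dots,z_N\in R_e$ be a regular sequence. Embed $\P^1$ in $Q$ as the
rational normal curve $t\mapsto z_0+tz_1+\cdots+t^Nz_N$, and let $\cN$ be the
restriction of $\cN_Q$ to this curve. Thus
\begin{equation}\label{eqN}
0\to R_{d-e}\tensor\Oh(-N)\to R_d\tensor\Oh\to\cN\to0
\end{equation}
is exact.

\begin{lemma}\label{normal}
Every summand of $\cN$ has degree $>d/e-N-1$. If $e=1$, every summand has degree
$d$.
\end{lemma}

\begin{proof}
The bundle $\cE=(\langle z_0,\dots,z_N\rangle\tensor\Oh)/\Oh(-N)$ is globally
generated, of rank $N$ and degree $N$. It has no trivial quotient, as the curve
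spans $\langle z_0,\dots,z_N\rangle$. So $\cE\cong\Oh(1)^N$. The ring $R$ is free
over $\C[z_0,\dots,z_N]$, on homogeneous elements of degrees $l\le(N+1)(e-1)$.
Hence $\cN$ is a direct sum of bundles $\mathrm{Sym}^j\cE$ with $j=(d-l)/e$, and
$\mathrm{Sym}^j\cE$ is a sum of copies of $\Oh(j)$.
\end{proof}

\begin{lemma}\label{quadric}
Let $\cE\ge2a$ be a bundle of rank $\ge3$ on $\P^1$, where $a\ge1$, and let $f$ be
a nowhere vanishing section. At each of finitely many points $t$, let a dense
open set of lines in $\cE_t/\C f(t)$ be given. Then $f$ lies in a subbundle
$\Oh(a)^2\subset\cE$ whose fibre at each of these points, taken modulo $f$,
belongs to the given set.
\end{lemma}

\begin{proof}
Two coprime binary forms of degree $a$ give an exact sequence
$0\to\Oh\to\Oh(a)^2\to\Oh(2a)\to0$. Since $H^1(\cE(-2a))=0$, the map
$f:\Oh\to\cE$ extends to $\Oh(a)^2$. The extension induces a section of
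$(\cE/\Oh f)(-2a)$, and we may change this by the image of any
$v\in H^0(\cE(-2a))$. These images generate the bundle $(\cE/\Oh f)(-2a)$, which
has rank $\ge2$. So for general $v$ the section vanishes nowhere, and it
satisfies each of the finitely many open conditions.
\end{proof}

\section{Proof of Theorem~\ref{forms}}

Let $c\in\{0,1\}$ be the codimension of $\pi(S)$. The hypotheses for $b$ imply
those for $b=0$, and the isomorphism for $b=0$ says that $S_g$ is connected. So we
need not treat connectedness separately, and we do not assume it.

\subsection{A rational curve through a general point}
Let $(s,z_0)$ be a general point of $S\times Q$, and let $f$ be a form
representing $\pi(s)$. It is irreducible, because the reducible forms are a
proper closed subset of $P_d$, of codimension $\ge2$ in case (i). The image of
$d\pi$ at $s$ is $\ker(\lambda)/\C f\subset R_d/\C f$, for a linear form $\lambda$
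on $R_d$ with $\lambda(f)=0$. Here $\lambda=0$ if $c=0$. If $c=1$, then $\lambda$
is non-zero on $z_0R_{d-e}$, since $z_0$ is general.

Complete $z_0$ to a regular sequence, and let $\P^1\subset Q$ and $\cN$ be as in
\S2. Along the curve
\[\Gamma=\{s\}\times\P^1\]
the map $\cS\to S\times Q$ is an isomorphism, and $f$ gives a nowhere vanishing
section of $\cN$. The differential of $\phi$ relative to $Q$ restricts on
$\Gamma$ to a map
\[\delta:T_sS\tensor\Oh\to\cN/\Oh f.\]
Consider the map $\lambda':R_{d-e}\tensor\Oh(-N)\to\Oh$ induced by $\lambda$. By
(\ref{eqN}), the cokernel of $\delta$ is zero if $c=0$, and is the cokernel of
$\lambda'$ if $c=1$. It thus has finite length $\ell\le cN$. In particular $\phi$
is surjective.

The bundle $\cK=\ker\delta$ is an extension of $\ker\lambda'$ by a trivial
bundle. The summands of $\ker\lambda'$ have degrees $-N-\epsilon_i$, with
$\epsilon_i\ge0$ and $\sum\epsilon_i=cN-\ell$. Hence
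\begin{equation}\label{eqK}
\textstyle\bigwedge^j\cK\ \ge\ -(j+c)N+\ell\qquad\text{for all }j\ge0.
\end{equation}

Put $a=(b+1)N+1$ in case (i). Then $d/e\ge 2a+N$, as $N\ge2$, and so $\cN\ge2a$ by
Lemma~\ref{normal}. In case (ii) put $a=d$, so that $\cN$ is a sum of copies of
$\Oh(a)$. In both cases
\begin{equation}\label{eqa}
\cN\ge a,\qquad a>(b+c)N.
\end{equation}

\subsection{Injectivity}
The kernel of $H^b(S,\C)\to H^b(S_g,\C)$ is independent of the general point $g$.
So a holomorphic form $\alpha$ in this kernel vanishes on all general fibres, and
the map $\alpha(s):\bigwedge^bT_sS\tensor\Oh\to\Oh$ is zero on $\bigwedge^b\cK$.
The quotient of the source by $\bigwedge^b\cK$ is filtered by the bundles
$\bigwedge^{b-i}\cK\tensor\bigwedge^i\im\delta$, with $1\le i\le b$. Now
$\im\delta\ge a-\ell>0$. By (\ref{eqK}) and (\ref{eqa}) these bundles are ample,
so they have no non-zero maps to $\Oh$. Thus $\alpha(s)=0$, and as $s$ is
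general, $\alpha=0$.

\subsection{Surjectivity}
Choose a dense open set $G^\circ\subset G$ over which $\phi$ is smooth. We may
arrange that $G^\circ$ is a topological fibre bundle over its image in $Q$, and
that for $z$ in this image the fibre $\cS_z$ is smooth and birational to $S$.

In $R^b\phi_*\R|_{G^\circ}$, the classes invariant under the monodromy of the
fibres $G^\circ_z$ form a local subsystem. By Deligne's theorem (\cite{D},
4.1.1), its stalk at $g\in G^\circ_z$ is the image of $H^b(\cS_z,\R)$. It is
therefore a sub-variation of Hodge structure, and its $(b,0)$-part is the image of
$H^0(S,\Omega_S^b)$. Let $\bbH$ be its orthogonal complement for a polarization,
and let $\cH$ be the bundle of $(b,0)$-forms of $\bbH$. We must show that $\cH=0$.

Keep the general point $(s,z_0)$ of \S3.1, and put $g=\phi(s,z_0)$. It is enough
to show that every $\eta\in\cH_g$ vanishes at the point $(s,z_0)$ of $S_g$, since
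a dense open subset of $\cS$ is dense in the general fibre of $\phi$.

We choose a subbundle $\Oh(a)^{n+1}\subset\cN$ containing $f$. In case (ii) we take
$\cN$ itself. In case (i) we take $n=1$ and use Lemma~\ref{quadric}. We require
that the resulting line in $\cN_t/\C f$ be general at $t=0$, and that it not lie
in the image of $\delta(t)$ at the finitely many points where $\delta(t)$ has
corank $1$. The subbundle defines a subvariety
\[W\cong\P^1\times\P^n\subset G\]
which contains $\phi(\Gamma)$, and $\Oh(0,1)$ has degree $a$ on this curve. By
our choices, $\phi$ is transverse to $W$ along $\Gamma$.

Take a general flag $\{g\}=W_0\subset\cdots\subset W_n=\{0\}\times\P^n$. The
$W_i$ are general linear subspaces through $g$ of the projective space $G_{z_0}$.
So $\phi$ is transverse to them, by Bertini's theorem, and in particular $\phi$ is
transverse to $W$ along $\phi^{-1}(W_n)$. Also
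$\pi_1(W_1\cap G^\circ)\to\pi_1(G^\circ_{z_0})$ is surjective, by Zariski's
theorem, so $\bbH$ has no non-zero flat section over $W_1\cap G^\circ$.

Put $U=W\cap G^\circ$. Let $V$ be a resolution of the closure of $\phi^{-1}(U)$
which is an isomorphism over the smooth locus. Then $V$ contains $\Gamma$, and
Lemma~\ref{extend} applies to $\psi:V\to W$. Let $\Theta$ be the form it
associates to $\eta$.

By transversality, the map $T_V|_\Gamma\to\psi^*T_W|_\Gamma$ has kernel $\cK$ and
a cokernel of length $\ell$. Its image $\cI$ is a bundle of rank $n+1$, with
\[\deg\cI=\deg\Oh(2,n+1)|_\Gamma-\ell=\deg\Oh(2,n)|_\Gamma+a-\ell.\]
The restriction of $\Theta$ to $\Gamma$ is a map
$\bigwedge^{n+1+b}T_V|_\Gamma\to\Oh(2,n)|_\Gamma$. It kills all products having
more than $b$ factors from $\cK$, since it does so near $t=0$. It therefore
factors through a map
\[\textstyle\det\cI\tensor\bigwedge^b\cK\to\Oh(2,n)|_\Gamma.\]
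By (\ref{eqK}), the degree of each summand on the left exceeds the degree on the
right by at least $a-(b+c)N$, which is positive by (\ref{eqa}). So this map is
zero. At $t=0$ the fibre of $\cK$ is the tangent space of $S_g$ at $(s,z_0)$, and
the map is given there by $\eta$. Hence $\eta$ vanishes at $(s,z_0)$. This proves
Theorem~\ref{forms}.\qed

\section{Proof of Theorem~\ref{main}}

Fix $N\ge2$. In this section $X$ always denotes a projective scheme of pure
dimension over a field $k$, with a finite morphism to $\P^N$. For $f\in P_d(F)$,
we write $Y_f\subset X_F$ for the corresponding section. We say that $f$ has
\emph{codimension $\le1$} if the closure of its image in the $k$-scheme $P_d$ has
codimension $\le1$. If $\dim X\ge1$, such an $f$ vanishes on no component of
$X_F$.

\subsection{Some preliminary remarks}
We use the following standard facts.

(a) Extension of the ground field is injective on Chow groups, and is bijective
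if the extension is purely transcendental. If a class is in the image of a
restriction map after an extension of the ground field, then it is already in the
image: spread out over a smooth variety, specialize to a closed point, and take
the norm.

(b) If $Z$ is the generic complete intersection in $X$ of some multidegree, over
the function field of the parameter space, then $\CH^q(X)\to\CH^q(Z)$ is
surjective. Indeed, by (a) we may use the affine spaces of forms as parameters.
The total space of the family is then a vector bundle over $X$, and every cycle
on $Z$ extends to it. (This use of the universal family is familiar from
\cite{V2}.)

(c) The map $\rho^*:C(S,\Sigma)\to C(S',\Sigma)$ is defined by extending a class to
a cycle $\gamma$ on $\Sigma\times S$, and evaluating $\gamma$ on the
$E(S')$-point of $S$ given by $\rho$. Since $\Sigma$ is proper, the result
depends only on the rational equivalence class of this point. By the moving
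lemma, it is zero if $\gamma$ lies over a proper closed subset of $S$. So
$\rho^*$ is well defined, and it commutes with proper push-forward in $\Sigma$.

\begin{lemma}\label{singular}
If $\BB(p)$ holds, then its conclusion holds over any field $E$, and for any
projective scheme $\Sigma$ of dimension $\le p$.
\end{lemma}

\begin{proof}
First let $E=\C$. We may assume that $\Sigma$ is reduced. Let
$\widetilde\Sigma\to\Sigma$ be a resolution which is an isomorphism outside the
singular locus $\Sigma'$, and let $\Sigma''$ be the inverse image of $\Sigma'$. The
sequence
\[C(S,\Sigma'')\to C(S,\widetilde\Sigma)\oplus C(S,\Sigma')\to C(S,\Sigma)\to0\]
is exact (\cite{F}, Example~1.8.1), and so is the one for $S'$. We conclude by
induction on $\dim\Sigma$. In general, the varieties and any given class are
defined over a finitely generated subfield of $E$. We embed this in $\C$, and
descend as in (a).
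\end{proof}

\begin{defn}
The condition $\Inj(q,d)$ holds if $\CH^q(X)\to\CH^q(Y)$ is injective for all $k$
and all $X$ with $\dim X\ge q+1$, where $Y$ is the generic section of degree $d$.

The condition $\Lef(q,d)$ holds if $\CH^q(X_F)\to\CH^q(Y_f)$ is bijective for all
$k$, all $X$ with $\dim X\ge q+2$, and all $f\in P_d(F)$ of codimension $\le1$.
\end{defn}

The condition $\Inj(0,d)$ holds for all $d$, since distinct components of $X$
meet $Y$ in non-zero effective cycles with no common component. We prove the two
conditions alternately, by induction on $q$.

\subsection{The condition $\Inj(q,d)$}
This step goes back to Weil \cite{W} for divisors. Its use in codimension $2$ is
due to Joshi \cite{Jo}.

\begin{prop}\label{inj}
Let $\dim X\ge q+1\ge2$. Suppose that
\begin{enumerate}
\item[(i)] $\CH^{q-1}(X_F)\to\CH^{q-1}(Y_f)$ is surjective for all $f\in P_d(F)$ of
codimension $\le1$;
\item[(ii)] $\CH^{q-1}(X)\to\CH^{q-1}(Z)$ is injective, where $Z$ is the generic
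complete intersection in $X$ of two forms of degree $d$.
\end{enumerate}
Then $\CH^q(X)\to\CH^q(Y)$ is injective for the generic section $Y$ of degree $d$.
In particular, $\Lef(q-1,d)$ and $\Inj(q-1,d)$ imply $\Inj(q,d)$.
\end{prop}

\begin{proof}
Let $f_0,f_1$ be independent generic forms, and let $k'$ be the field generated
over $k$ by their coefficients. Let $Z\subset X_{k'}$ be their common zero scheme,
and let $\widetilde X\subset X_{k'}\times\P^1$ be the total space of their pencil.
Suppose that $\alpha\in\CH^q(X)$ restricts to zero on $Y$. Then the restriction of
$\alpha\times[\P^1]$ to $\widetilde X$ vanishes on the generic fibre over $\P^1$.
So it is a sum of classes $w_t\in\CH^{q-1}(Y_t)$, over finitely many closed points
$t\in\P^1_{k'}$.

A generic line in $P_d$ misses every $k$-subvariety of codimension $\ge2$. So (i)
applies, and $w_t$ is the restriction of some $u_t\in\CH^{q-1}(X_{k'(t)})$. Let
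$u\in\CH^{q-1}(X_{k'})=\CH^{q-1}(X)$ be the sum of the norms of the $u_t$. Then
\[\beta=\alpha\times[\P^1]-u\times[0]\]
restricts to zero on $\widetilde X$. By functoriality of Gysin maps, it restricts
to zero on $Z\times\P^1\subset\widetilde X$. Pushing forward to $Z$ gives $u|_Z=0$,
so $u=0$ by (ii). Pushing $\beta|_{\widetilde X}$ forward to $X_{k'}$ now gives
$\alpha=0$.

For the last assertion, (ii) follows by applying $\Inj(q-1,d)$ twice.
\end{proof}

\subsection{The condition $\Lef(q,d)$}
Let $k\subset\C$ be algebraically closed, and let $\dim X=q+1+r$ with $r\ge1$. Let
$S$ be a smooth connected projective $k$-variety, and let $\pi:S\to P_d$ be a
morphism. Put $F=k(S)$, and let $f\in P_d(F)$ be the point given by $\pi$. Form
$\phi:\cS\to G$ as in \S1, and suppose that Theorem~\ref{forms} applies to it with
$b=0$.

Let $E=k(G\times Q^{r-1})$, with tautological point $(g,z_2,\dots,z_r)$, and let
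$z_1$ be the image of $g$ in $Q$. Define
\[\Sigma=X_E\cap B_g\cap\{z_2=\cdots=z_r=0\},\]
a projective scheme of dimension $q$ over $E$. Let $S'$ be the generic fibre of
$\phi$, with scalars extended to $E$. It is smooth, projective and geometrically
connected, and there is a natural morphism $\rho:S'\to S_E$.

The scheme $\Sigma$ is a generic complete intersection in two ways. Over
$E(S)=F(G\times Q^{r-1})$ it is, up to a purely transcendental extension, the
generic complete intersection of multidegree $(e,d,e,\dots,e)$ in $X_F$. On the
other hand $E(S')=F(Q^r)$, because $\cS$ is birational to $S\times Q$. Over this
field $B_g=\{z_1=f=0\}$, so $\Sigma$ becomes the generic complete intersection of
multidegree $(e,\dots,e)$ in $Y_f$. Restriction gives a square
\begin{equation}\label{square}
\begin{CD}
\CH^q(X_F) @>>> \CH^q(Y_f)\\
@VVV @VVV\\
C(S_E,\Sigma) @>{\rho^*}>> C(S',\Sigma).
\end{CD}
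\end{equation}
To see that it commutes, extend $u\in\CH^q(X_F)$ to a cycle on $X\times S$, and
restrict this to $\Sigma\times S_E$. Restriction to $\Sigma$ commutes with
evaluation at the $E(S')$-point $\rho$ of $S$. That point lies over the generic
point of the $k$-variety $S$, where the cycle has the value $u$. So both ways
round the square give $u|_\Sigma$.

By (b), both vertical maps in (\ref{square}) are surjective.

\begin{prop}\label{lef}
Assume $\BB(p)$, and let $q\le p$ and $d\ge2(p+2)Ne$. Then $\Inj(q,e)$ and
$\Inj(q,d)$ imply $\Lef(q,d)$.
\end{prop}

\begin{proof}
The scheme $X$, the form $f$ and any given class are defined over finitely
generated fields, and shrinking $k$ does not increase the codimension of $f$.
Algebraic extensions of $F$ are harmless, by (a). So we may assume that
$k\subset\C$ is algebraically closed and that $F$ is finitely generated over $k$.
Then $F=k(S)$ as above, with $\pi(S)$ of codimension $\le1$.

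By Theorem~\ref{forms}(i), $\rho$ induces isomorphisms on holomorphic forms of
all degrees $\le p$. By Lemma~\ref{singular}, the bottom map in (\ref{square}) is
bijective. The vertical maps are surjective. They are also injective, by repeated
use of $\Inj(q,e)$ and $\Inj(q,d)$, since every scheme that we cut has dimension
$\ge q+1$. Hence the top map is bijective.
\end{proof}

Now assume $\BB(p)$, and put $M=2(p+2)N$. Let $q\le p$, and suppose that
$\Inj(q,d)$ holds for all $d\ge M^q$; this is so for $q=0$. Proposition~\ref{lef},
with $e=M^q$, gives $\Lef(q,d)$ for all $d\ge M^{q+1}$. Proposition~\ref{inj} then
gives $\Inj(q+1,d)$ for the same $d$. By induction, $\Lef(p,d)$ and $\Inj(p+1,d)$
hold for all $d\ge M^{p+1}$. Together with (a), this proves
Theorem~\ref{main}.\qed

\section{Application to threefolds in $\P^4$}

By \emph{Bloch's conjecture for surfaces} we mean the following statement
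(\cite{Bl}, Conjecture~1.8; \cite{V1}, Conjecture~11.19). If $T$ and $\Sigma$ are
smooth complex projective surfaces, and $\gamma\in C(T,\Sigma)$ pulls back every
holomorphic $2$-form on $\Sigma$ to zero, then $\gamma$ kills the Albanese kernel
of $T$. We shall need it for surfaces with $p_g>0$, so the recently announced
case $p_g=0$ \cite{O} does not suffice.

\begin{thm}\label{threefold}
Assume Bloch's conjecture for surfaces. Let $Y\subset\P^4_\C$ be a very general
hypersurface of degree $d\ge5$. Then the Abel-Jacobi map
\[\CH^2(Y)_{\rm hom}\to J^2(Y)\tensor\Q\]
is injective. If $d\ge6$, then $\CH^2(Y)$ is spanned by the class of a plane
section.
\end{thm}

\begin{lemma}\label{bloch}
Assume Bloch's conjecture for surfaces. Let $\rho:S'\to S$ be a morphism of
smooth, geometrically connected projective varieties over a field, inducing an
isomorphism on global $1$-forms. Let $\Sigma$ be a smooth projective surface. If
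$\gamma\in C(S',\Sigma)$ is zero on $2$-forms, then $\gamma\in\im\rho^*$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{singular}, we may work over $\C$. We claim that $\gamma$ kills the
Albanese kernel of $S'$. We may assume $\dim S'\ge2$. A cycle in this kernel is
supported on a smooth complete intersection surface $T\subset S'$, and it lies in
the Albanese kernel of $T$, because $\Alb(T)=\Alb(S')$. So the claim follows from
the conjecture, applied to $\gamma|_T$.

By Lemma~\ref{appendix}(a), there is a correspondence $\tau$ such that
$1-\tau\rho$ maps $\CH_0(S')$ into the Albanese kernel. Hence
$\gamma=\rho^*(\gamma\tau)$.
\end{proof}

\begin{lemma}\label{hyperplane}
Let $Y\subset\P^4_F$ be the generic hypersurface of degree $d\ge5$, over an
extension $F$ of $\C(P_d)$. Then restriction to the generic hyperplane section is
injective on $\CH^2(Y)$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{inj} to $Y$ and the forms of degree $1$. As $\CH^1(Y)$ is
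spanned by the hyperplane class, condition (ii) is clear.

For (i), let $H$ be a hyperplane of codimension $\le1$ over $F$. The pair $(Y,H)$
then has codimension $\le1$ over $\C$, and so has the surface $Y\cap H$, as a
point of the space of surfaces of degree $d$ in $\P^3$. If this surface is smooth,
its geometric Picard number is $1$, because each component of the
Noether-Lefschetz locus has codimension $\ge d-3\ge2$ \cite{G1}.

Otherwise it is the generic surface with one node. Blowing up the node in $\P^3$,
we get the generic member of a very ample linear system on a rational threefold.
It has $p_g>0$. By the Noether-Lefschetz theorem (\cite{V1}, \S3.3), its rational
Picard group is spanned by the hyperplane class and the exceptional curve. So in
either case $\CH^1(Y\cap H)$ is spanned by the hyperplane class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefold}]
The $1$-cycles on smooth hypersurfaces lie in countably many algebraic families,
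and the zero locus of the normal function of such a family is algebraic
\cite{BP}. So the homologically trivial cycles with zero Abel-Jacobi invariant
also lie in countably many families, with smooth connected bases $S^\circ$. A very
general $Y$ occurs only in those families for which $S^\circ\to P_d$ is dominant.
Fix one of these, and a smooth compactification $S\to P_d$. By specialization, it
is enough to show that the generic member $w\in\CH^2(Y_f)$ of the family is zero.

Let $\mathcal Y\to S^\circ$ be the family of threefolds, and consider the class of
the total cycle in $H^4(\mathcal Y,\Q)$. Its Leray component in $H^0(R^4)$ is zero.
Its component in $H^1(R^3)$ is the class of the normal function (\cite{V1},
Chapter~8), so it is zero too. The class is therefore of the form
$\alpha h+\beta$, where $h$ is the hyperplane class, $\alpha\in H^2(S^\circ,\Q)$
and $\beta\in H^4(S^\circ,\Q)$.

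Now use the square (\ref{square}), with $X=\P^4$, $q=2$ and $e=r=1$. Since $d>4$,
Theorem~\ref{forms}(ii) shows that $S'$ is geometrically connected and that $\rho$
is an isomorphism on $1$-forms. Let $\gamma\in C(S',\Sigma)$ be the image of $w$.
For general $g\in G$, let $S_g^\circ$ be the part of $S_g$ over $S^\circ$. On
$B_g\times S_g^\circ$ the correspondence $\gamma$ has class
$h\tensor\alpha+1\tensor\beta$, so it maps $H^{2,0}(B_g)$ to zero in
$H^2(S^\circ_g,\C)$. Holomorphic $2$-forms on $S_g$ inject into this group. Hence
$\gamma$ is zero on $2$-forms, and $\gamma\in\im\rho^*$ by Lemma~\ref{bloch}.

The left vertical map in (\ref{square}) is surjective, so $\gamma$ is a multiple of
$h^2$. It has degree $0$, and therefore $\gamma=0$. The right vertical map is
injective by Lemma~\ref{hyperplane}, so $w=0$. This proves the first assertion.

For $d\ge6$, the Abel-Jacobi map of a very general $Y$ has torsion image, by the
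theorem of Green and Voisin \cite{G2}. The second assertion follows.
\end{proof}

\section{Some refinements}

\begin{enumerate}
\item[(i)] The bound in Theorem~\ref{main} depends only on $p$ and $N$, so the
theorem can be applied again to $Y$. It therefore holds for generic complete
intersections of dimension $>p$, when each of the degrees satisfies the bound.
\item[(ii)] We have proved $\Lef(p,d)$, which is more than was stated: the
isomorphism also holds at the generic point of every divisor in $P_d$.
\item[(iii)] Since $\BB(1)$ is true, $\Inj(2,e)$ holds unconditionally for
$e\ge(6N)^2$. So for $q=2$, such an $e$, and $d\ge8Ne$, both vertical maps in
(\ref{square}) are bijective. Thus Nori's isomorphism in codimension $2$ is
\emph{equivalent} to the bijectivity of the particular maps $\rho^*$ used in the
proof.
\end{enumerate}

Nori also predicts that $\CH^p(X_F)\to\CH^p(Y_F)$ is injective when $p=\dim Y$. In
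this boundary case our argument gives injectivity, assuming $\BB(p-1)$, only for
cycles defined over $k$.

\section{Appendix: the condition $\BB(p)$}

The generalized Bloch conjecture for zero-cycles (see \cite{V1}, \S11.2) asserts
that the groups $\CH_0(V)$, for smooth complex projective $V$, carry decreasing
filtrations with the following properties. One has $F^0=\CH_0(V)$ and
$F^{\dim V+1}=0$; correspondences preserve the filtrations; and a correspondence
which is zero on holomorphic $i$-forms is zero on $F^i/F^{i+1}$. The next lemma is
formal.

\begin{lemma}\label{appendix}
Let $\rho:S'\to S$ be a morphism of smooth connected complex projective varieties.
\begin{enumerate}
\item[(a)] If $\rho$ is an isomorphism on $1$-forms, there is a correspondence
$\tau$ from $S$ to $S'$ such that $1-\tau\rho$ and $1-\rho\tau$ map $\CH_0$ into
the Albanese kernels. In particular $\BB(1)$ holds, as does $\BB(0)$.
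\item[(b)] The generalized Bloch conjecture and the Lefschetz standard conjecture
imply $\BB(p)$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (b). Under the Lefschetz standard conjecture, homological motives
over $\C$ form a semisimple abelian category \cite{Kl,Ja0}. So there is a
correspondence $\sigma$ from $S$ to $S'$ with $\rho\sigma\rho=\rho$ in cohomology.
If $\rho$ is an isomorphism on $i$-forms for $i\le p$, then $\sigma$ induces its
inverse. Put $\tau=\sum_{j=0}^p(1-\sigma\rho)^j\sigma$. Then
\[1-\tau\rho=(1-\sigma\rho)^{p+1},\qquad 1-\rho\tau=(1-\rho\sigma)^{p+1},\]
and both map $\CH_0$ into $F^{p+1}$. A correspondence to a variety of dimension
$\le p$ kills $F^{p+1}$. So composition with $\tau$ is inverse to $\rho^*$.

For (a), choose a smooth curve $D\subset S'$ whose Jacobian maps onto
$\Alb(S')$. By Poincar\'e reducibility, the inverse of the isogeny
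$\Alb(S')\to\Alb(S)$ lifts to an element of
$\mathrm{Hom}(\Alb(S),\mathrm{Jac}(D))\tensor\Q$. This is induced by a rational
divisor class on $S\times D$, which we may take to have degree $1$ on the fibres
$D$. Let $\sigma$ be the resulting correspondence from $S$ to $S'$. Now repeat the
argument with $p=1$, taking for $F^1$ the cycles of degree zero and for $F^2$ the
Albanese kernel, which is killed by every correspondence to a curve. Finally,
$\BB(0)$ is immediate from the definition.
\end{proof}

\end{document}
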